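\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=1.0in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{fact}[theorem]{Fact}
\newtheorem{que}[theorem]{Question}

\newcommand{\aut}[1]{\mathrm{Aut}(#1)}
\newcommand{\acl}{\mathrm{acl}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\Sym}{\mathrm{Sym}}
\newcommand{\bK}{\mathbf{K}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\F}{\mathbb{F}}
\renewcommand{\phi}{\varphi}

\begin{document}
\title{Unique Ergodicity and Generic Orbits for Automorphism Groups of Smoothly Approximable Structures}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove that the automorphism group of a smoothly approximable structure is uniquely ergodic if and only if the structure is stable. Thus every $\omega$-categorical $\omega$-stable structure has a uniquely ergodic automorphism group, while the infinite-dimensional symplectic, orthogonal and unitary groups over finite fields are not uniquely ergodic. In the stable case, the invariant measure on the universal minimal flow is concentrated on the generic orbit if no infinite group is interpretable, and otherwise it vanishes on every orbit. For this class of structures, the results settle the Unique Ergodicity Problem of Angel, Kechris and Lyons and a question of Zucker.
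\end{abstract}

\section{Introduction}

Let $G$ be a Polish group. A \emph{$G$-flow} is a nonempty compact Hausdorff space with a continuous $G$-action, and it is \emph{minimal} if all its orbits are dense. Every minimal flow is a factor of a single one, the \textbf{universal minimal flow} $M(G)$. The group is \textbf{amenable} if $M(G)$ carries an invariant probability measure, and \textbf{uniquely ergodic} if it carries exactly one. In the latter case, so does every minimal flow [AKL]. A comeager orbit in $M(G)$, when there is one, is called the \textbf{generic orbit}.

The correspondence of Kechris, Pestov and Todorcevic [KPT] computes $M(G)$ for many automorphism groups. Angel, Kechris and Lyons [AKL] used it to find the first non-compact, non-extremely amenable groups that are uniquely ergodic. They asked whether amenability and metrizability of $M(G)$ imply unique ergodicity (the Unique Ergodicity Problem), and whether the measure then lives on the generic orbit. Zucker [Z1] answered the second question in the negative with the group $\GL(\mathbf{V}_\infty)$ of the countably infinite vector space over a finite field. He then asked for conditions which are necessary and sufficient for the measure to live on the generic orbit [Z1, Question 9.2]. Unique ergodicity has since been established for the amenable groups of homogeneous directed graphs [PS], [J], and for extensions of one uniquely ergodic group by another when both have metrizable universal minimal flow [JZ]. Jahel and Tsankov [JT] classified the invariant random orders on a large class of structures without algebraicity.

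The pure set and $\mathbf{V}_\infty$ are the two simplest members of a well-studied class. A countable $\omega$-categorical structure is \textbf{smoothly approximable} if it is the union of a chain of finite sets $B$ such that any two tuples from $B$ of the same type are conjugate under an automorphism preserving $B$. The class contains all $\omega$-categorical $\omega$-stable structures [CHL], hence all totally categorical ones, and the classical geometries over finite fields [KLM], [CH]. These structures have the Hrushovski property, so their automorphism groups are amenable (see [AKL]). We answer both questions for the whole class. Interpretations are allowed to use parameters.

\begin{theorem}\label{main}
Let $\bK$ be smoothly approximable and let $G=\aut{\bK}$.
\begin{enumerate}
\item If $\bK$ is stable and interprets no infinite group, then $G$ is uniquely ergodic, and the invariant measure on $M(G)$ is concentrated on a comeager orbit.
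\item If $\bK$ is stable and interprets an infinite group, then $G$ is uniquely ergodic, and every orbit of $M(G)$ has measure zero.
\item If $\bK$ is unstable, then $G$ is not uniquely ergodic.
\end{enumerate}
\end{theorem}

The proof also shows that $M(G)$ is metrizable in the first two cases and not in the third. So the Unique Ergodicity Problem has a positive answer for smoothly approximable structures. The third case comes from a more general statement.

\begin{theorem}\label{bilinear}
Suppose that an $\omega$-categorical structure $\bK$ interprets two infinite vector spaces over $\F_p$ with a non-degenerate bilinear pairing between them. Then $\aut{\bK}$ is not uniquely ergodic.
\end{theorem}

The paper has two parts. Sections 3--6 treat the stable case. There $G$ is built in layers, and the difficulty lies in the affine layers. Their kernels are non-compact abelian groups whose universal minimal flows are not metrizable, so the theorem of [JZ] does not apply, and the extensions need not split. We give the structure coordinates in the ordered atomless Boolean algebra, over which every layer splits. We then construct a minimal flow of coordinate systems on whose fibers each kernel has a single invariant measure. Section 7 proves Theorem \ref{bilinear}. Its starting point is the counting coloring with which Brenner, Hubi\v{c}ka, Jahel and Ne\v{s}et\v{r}il [BHJN] found infinite Ramsey degrees for bilinear forms over $\F_2$, answering a question from [IJ]. We show that a count of this kind has an atomless distribution, and that this rules out unique ergodicity.

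\section{Background}

All measures are Borel probability measures unless stated otherwise. Permutation groups act on countable sets and carry the pointwise convergence topology. We write $G_B$ for the pointwise stabilizer of $B$. We use two standard facts about minimal flows [A]. A $G$-map from a minimal flow onto $M(G)$ is an isomorphism. Under a $G$-map between minimal flows, preimages of comeager sets are comeager.

The next lemma is the fiberwise argument of [JZ].

\begin{lemma}\label{fiber}
Let $1\to N\to G'\to G\to 1$ be an exact sequence of Polish groups, let $Y'$ be a minimal metrizable $G'$-flow, and let $\pi:Y'\to M(G)$ be a $G'$-map.
\begin{enumerate}
\item Every continuous $N$-invariant function on $Y'$ is constant on the fibers of $\pi$. In particular, if $N$ is compact, the fibers are the $N$-orbits.
\item Suppose that $G$ is uniquely ergodic, $N$ is amenable, and each fiber carries at most one $N$-invariant measure. Then $Y'$ carries exactly one $G'$-invariant measure.
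\end{enumerate}
\end{lemma}

\begin{proof}
The $N$-invariant continuous functions define a minimal $G$-flow through which $\pi$ factors. Its map onto $M(G)$ must be an isomorphism, which gives (1). For (2), the fiber over $y$ has exactly one $N$-invariant measure $\mu_y$. By uniqueness, $y\mapsto\mu_y$ is continuous and equivariant. Hence $\int\mu_y\,d\mu(y)$ is invariant, where $\mu$ is the invariant measure on $M(G)$. Conversely, any invariant measure on $Y'$ projects to $\mu$. Almost all of its conditional measures are invariant under a countable dense subgroup of $N$, hence under $N$, and so they are the $\mu_y$.
\end{proof}

For the model theory we work in $\bK^{\mathrm{eq}}$, and \emph{closed} means algebraically closed. Let $A$ be a finitely generated closed set. A \emph{strictly minimal set over $A$} is an $A$-definable strongly minimal set, disjoint from $A$, no two of whose elements are interalgebraic over $A$. The following is due to Cherlin, Harrington, Lachlan and Zilber; see [CHL] and [P, Chapter 2].

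\begin{fact}\label{chl}
Let $\bK$ be $\omega$-categorical and $\omega$-stable, and let $A$ be as above.
\begin{enumerate}
\item All types have finite $U$-rank, and any two closed sets are independent over their intersection.
\item If $a\notin A$, then $\acl(Aa)$ meets a strictly minimal set over $A$.
\item On a strictly minimal set over $A$, the group $\aut{\bK}_A$ induces the full symmetric group, or the projective or affine linear group of an infinite vector space over a finite field. Sets of the first two kinds are called \emph{modular}. The projective space of directions of an affine set is a modular set over $A$, non-orthogonal to it.
\item Two non-orthogonal modular sets over $A$ are in a unique $A$-definable bijection.
\end{enumerate}
Moreover, $\bK$ interprets an infinite group if and only if it has a projective strictly minimal set over some such $A$.
\end{fact}

Invariant subsets of such a $\bK^{\mathrm{eq}}$ are stably embedded. So the group induced on an invariant set is closed, and tuples with the same type over the set are conjugate over it.

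\begin{fact}\label{lie}
A smoothly approximable structure is either $\omega$-stable, or interprets a pairing as in Theorem \ref{bilinear} and is unstable.
\end{fact}

This is read off from the coordinatization theorem of [CH]. If all coordinatizing geometries are pure sets or pure projective or affine spaces, the structure has finite Morley rank. Any other geometry carries a non-degenerate form or pairing. Passing to affine charts if the geometry is projective, and composing with the trace, gives a pairing over the prime field.

Finally, consider finite Boolean algebras with a linear order on their atoms. We require of an inclusion $\bA\subseteq\bA'$ that the atoms of $\bA$ be ordered as the first atoms of $\bA'$ below them are. These algebras form a Fra\"iss\'e class with the Ramsey property [GR], [KPT]. Let $\bB$ be its limit, $\Omega$ the Stone space of $\bB$, and $H=\aut{\bB}$. Then $H$ is oligomorphic and \emph{extremely amenable}: every $H$-flow has a fixed point. Its open subgroups are extremely amenable too [BPT]. For a finite subalgebra $\bA$, the group $H_\bA$ fixes no element outside $\bA$.

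Each nonzero $b\in\bB$ has a \textbf{first point} in $\Omega$, namely the ultrafilter which selects the first atom below $b$ in every finite subalgebra containing $b$. For a finite field $F$, we write $C(F)$ for the vector space of locally constant functions $\Omega\to F$.

\section{Towers}

We first put the structure theory into a group-theoretic form. The analysis by layers goes back to [CHL], [AZ] and [Hr], and the choice of geometries below is that of the standard systems of [CH].

A \emph{step} consists of closed permutation groups $G$ on a set $K$ and $G'$ on a set $K'\supseteq K$, such that restriction maps $G'$ onto $G$. Write $N$ for the kernel. We consider four kinds of step. In the last three, $S\subseteq K$ is an invariant set, and $G'$ permutes the objects indexed by $s\in S$ according to its action on $S$, respecting the algebraic operations.
\begin{itemize}
\item[(C)] $N$ is compact.
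\item[(S)] $K'$ is the disjoint union of $K$ and infinite sets $W_s$, and $N=\prod_s\Sym(W_s)$.
\item[(L)] $K'$ is the disjoint union of $K$ and infinite vector spaces $W_s$ over finite fields $F_s\subseteq K$, and $N=\prod_s\GL(W_s)$. We call these spaces \emph{linear geometries}.
\item[(A)] $(W_s)$ is the family added at an earlier step (L), and $K'=K\cup\bigcup_sE_s$ for vector spaces $W_s\le R_s\le E_s$, where $R_s$ and $E_s/W_s$ are subsets of $K$. The group $N$ consists of all the maps $v\mapsto v+\nu_s(v)$, where each $\nu_s:E_s\to W_s$ is linear and vanishes on $R_s$.
\end{itemize}
In every case $N$ is amenable. A \textbf{tower} is a finite sequence of steps $(G_i,K_i)_{i\le n}$ starting from $K_0=\emptyset$.

\begin{prop}\label{tower}
Let $\bK$ be $\omega$-categorical and $\omega$-stable. There is a tower such that $\aut{\bK}$ is the quotient of $G_n$ by a compact subgroup. The tower has a step {\rm(L)} if and only if $\bK$ interprets an infinite group.
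\end{prop}

\begin{proof}
We will replace $\bK$ finitely many times by a \emph{finite cover}. This means adding a sort with a finite-to-one map to $\bK^{\mathrm{eq}}$, in such a way that all automorphisms extend. Doing so preserves $\omega$-categoricity, $\omega$-stability and ranks. It extends the automorphism group by a compact kernel, and does not change the groups induced on old sorts.

The $K_i$ will be invariant subsets of $\bK^{\mathrm{eq}}$, and the $G_i$ the induced groups. Replacing $K_i$ by its closure is a step (C), and we do this whenever necessary. We also keep an invariant list of pairwise orthogonal modular sets $P_s\subseteq K_i$, with $P_s$ strictly minimal over $\acl(s)$, in which every element of $K_i$ is analyzable. Begin with $\acl(\emptyset)$ and the empty list.

Suppose that some element $a$ of the original structure is not in $K_i$. Put $A=\acl(a)\cap K_i$. Choose $b\in\acl(a)$ lying in a strictly minimal set $D$ over $A$; then $b\notin K_i$.

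\emph{Case 1: $D$ is orthogonal to every listed set.} Let $P$ be a modular set over $A$ non-orthogonal to $D$. Let $s\in A$ code the non-orthogonality class of $P$ among its conjugates. We claim that this class is represented over $\acl(s)$. Take a conjugate $(A',P')$ of $(A,P)$ over $\acl(s)$, independent from $A$ over $\acl(s)$. By Fact \ref{chl}(4), applied to the localizations at $\acl(AA')$, there are generic points $d\in P$ and $d'\in P'$ which are interalgebraic over $AA'$. By Fact \ref{chl}(1) and additivity of rank, $\acl(Ad)\cap\acl(A'd')$ has rank $1$ over $\acl(s)$. It meets $A$ only in $A\cap A'=\acl(s)$. Its elements outside $\acl(s)$ are therefore interalgebraic with $d$ over $A$, which proves the claim.

So there is a modular set $P_s$ over $\acl(s)$ non-orthogonal to $D$. It is unique up to a unique definable bijection, so we may take it to be $s$-definable. Its distinct conjugates are orthogonal to each other and to all listed sets. By stationarity, the group induced on their union by the stabilizer of $K_i$ is the full product of their symmetric or projective linear groups. In the symmetric case, adding these conjugates is a step (S). In the projective case, the coordinate field $F_s$ of $P_s$ lies in $\acl(s)$. Pass to the finite cover which adds an $F_s$-space $W_s$ with projectivization $P_s$, for each conjugate. Adding the $W_s$ is a step (L). In either case we put the conjugates of $P_s$ on the list. Now either $b$ lies in the closure of the new set, or it falls under Case 2.

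\emph{Case 2: $D$ is non-orthogonal to a listed $P_s$.} Since listed sets are pairwise orthogonal, $s\in A$. If $D$ were modular, it would be in definable bijection with the localization of $P_s$ at $A$, and $b$ would lie in $K_i$. So $D$ is affine, and its projective space of directions is that localization. A projective isomorphism has only finitely many semilinear lifts. Hence $D$ is, over $A$, a torsor under $W_s/(W_s\cap A)$. After passing to a finite cover, we may assume that $D$ is a quotient of a $W_s$-torsor. Let $(E_p)$ be the family of conjugates of this torsor, where $p\in K_i$ and $E_p$ is a torsor under $W_{s(p)}$.

Close $K_i$ again, and let $N$ be the group induced on $\bigcup_pE_p$ by the stabilizer of $K_i$. It acts by translations. Choose one point in each of finitely many $E_p$. The $N$-orbit of this tuple is a definable set which isolates a stationary type over $K_i$. It is therefore a coset of a connected definable subgroup of $\prod_pW_{s(p)}$. The $W_s$ are pure, stably embedded and pairwise orthogonal. So this subgroup is defined by homogeneous linear equations, each involving a single $s$ and having coefficients in $F_s$. Let $E_s\supseteq W_s$ be the vector space in which the $E_p$ with $s(p)=s$ are cosets of $W_s$ forming a basis of $E_s/W_s$. Let $R_s$ be its space of $N$-fixed vectors. As $N$ is closed, it is exactly the group in (A). It acts trivially on $R_s$ and $E_s/W_s$, so these may be added to $K_i$ by a step with trivial kernel. Adding the $E_s$ is then a step (A), after which $b$ is algebraic over the new set.

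Each round lowers the rank of $a$ over $K_i$. There are finitely many orbits of elements $a$, so the process ends, with $K_n=\bK^{\mathrm{eq}}$ for the final cover. At that point every strictly minimal set is non-orthogonal to a listed one. The last assertion follows from Fact \ref{chl}.
\end{proof}

\section{Boolean coordinates}

We now let $H$ act on a tower. For structures without infinite groups this role can be played by $\aut{\mathbb{Q},<}$, as in Lachlan's interpretation theorem [L]. The reason for using $\bB$ is the following injectivity property of $C(F)$.

Suppose that $H$ acts, with open stabilizers, on a countable family of finite fields $(F_s)$. It then acts on the disjoint union of the spaces $C(F_s)$ by $(hf)(\omega)=h(f(h^{-1}\omega))$.

\begin{lemma}\label{inj}
Suppose that $H$ acts semilinearly, with open stabilizers, on a family of countable $F_s$-spaces $R_s\supseteq C(F_s)$, extending this action. Then there is an equivariant family of linear retractions $\tau:R_s\to C(F_s)$.
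\end{lemma}

\begin{proof}
The class of finite ordered Boolean algebras with a distinguished atom has the Ramsey property. Indeed, take a Ramsey witness for the underlying ordered algebras, and add a new last atom, which is distinguished. Every embedding into the old witness extends uniquely to a pointed embedding into the new one, and this extension respects composition. The same construction gives joint embedding, so this is a Fra\"iss\'e class. It is a reasonable expansion, so its limit is $(\bB,\omega_0)$ for some $\omega_0\in\Omega$. Thus the stabilizer $H_0$ of $\omega_0$ is extremely amenable. By homogeneity, for every finite subalgebra $\bA$ and every atom $a$ of $\bA$, the group $H_\bA$ is transitive on the nonempty set $a\cap H\omega_0$.

The families of linear maps $\psi:R_s\to F_s$ extending evaluation at $\omega_0$ form an $H_0$-flow. Take a fixed point $\psi$, and define
\[
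\tau(r)(h^{-1}\omega_0)=h^{-1}\psi(hr)\qquad(h\in H).
\]
This is a well-defined function on $H\omega_0$, which depends linearly and equivariantly on $r$. It equals $r$ when $r\in C(F_s)$. If $H_\bA$ fixes $r$ and $F_s$ pointwise, then $\tau(r)$ is constant on each atom of $\bA$. So it extends uniquely to a member of $C(F_s)$.
\end{proof}

Given a homomorphism $H\to G$, call a finite set $B\subseteq K$ \textbf{full} if for each $g\in G$ there is a finite subalgebra $\langle gB\rangle$ of $\bB$ with $H_{gB}=H_{\langle gB\rangle}$. This subalgebra is unique. If $B$ and $B'$ are full and $G_{B'}\le G_B$, then $\langle gB\rangle\subseteq\langle gB'\rangle$ for all $g$. In a step (S), we put $F_s=\F_2$.

\begin{prop}\label{coord}
For every tower there are compatible continuous homomorphisms $H\to G_i$ and $H$-equivariant \emph{coordinate maps} $c$ with the following properties.
\begin{enumerate}
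\item In a step {\rm(S)}, $c:W_s\to C(F_s)$ is a bijection. In a step {\rm(L)}, it is a linear isomorphism. In a step {\rm(A)}, $c:E_s\to C(F_s)$ is linear and extends the coordinate map of $W_s$.
\item Every finite subset of $K_i$ is contained in a full one.
\item Every $G_i$-orbit of tuples is a finite union of $H$-orbits.
\end{enumerate}
\end{prop}

\begin{proof}
Consider a step $G'\to G$, with $H\to G$ given. Let $\widetilde H=H\times_GG'$, an extension of $H$ by $N$. We find an $\widetilde H$-set on which $N$ acts simply transitively, with closed point stabilizers. The stabilizer of a point then maps bijectively onto $H$, hence isomorphically by the open mapping theorem. This lifts the homomorphism.

In a step (C), the group $N$ has finite orbits, so it acts freely on the compact space of linear orders of $K'$. The quotient by $N$ is an $H$-flow. A fixed point of it is an $\widetilde H$-invariant $N$-orbit, as required. In a step (S) or (L), use the set of all families of bijections, respectively linear isomorphisms, $W_s\to C(F_s)$. In a step (A), Lemma \ref{inj} gives equivariant linear maps $R_s\to C(F_s)$ extending the coordinates of $W_s$. Use the set of all families of linear extensions of these maps to the $E_s$. In the last three cases the chosen point is the family $c$, which is equivariant by construction. This proves (1).

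For (2) and (3), let $\bar u$ be a tuple from $K'$. In a step (C), choose a full $B\subseteq K$ such that $\bar u$ has a finite $G'_B$-orbit. The extremely amenable group $H_{gB}$ must fix $g\bar u$. So $B\cup\bar u$ is full and has the same algebras as $B$, and its orbit maps finite-to-one onto the orbit of $B$.

In the other steps, a new element $u$ is determined by $c(u)$, its index $s$, and, in case (A), its class $u+W_s$. Choose a full $B\subseteq K$ containing the old entries of $\bar u$, these indices and classes, and the corresponding fields. Then $B\cup\bar u$ is full, with algebra generated by $\langle B\rangle$ and the level sets of the functions $c(u)$. The same holds for all conjugates. Since $H_{\langle B\rangle}$ is oligomorphic on $\bB$, we get (3) as well.
\end{proof}

\section{Unique ergodicity}

Fix a tower with coordinates, and let $(G,K)$ be one of its levels. Let $\overline G$ be the pointwise closure of $G$ in $K^K$. For $e\in\overline G$, let $[e]$ be the function which assigns to each tuple $\bar a$ the $H$-orbit of $e\bar a$. By Proposition \ref{coord}(3), these functions form a compact metrizable space $T$, the inverse limit of the finite sets $H\backslash G\bar a$. It is a flow under $g[e]=[eg^{-1}]$. We write $t|_B$ for the value of $t\in T$ on an enumeration of $B$.

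Any $G$-flow has an $H$-fixed point $z$, and the map $g[1]\mapsto gz$ extends by uniform continuity to a $G$-map on $T$. Consequently, \emph{every minimal flow admitting a $G$-map to $T$ is isomorphic to $M(G)$, and the map is injective}. In particular, $M(G)$ is metrizable.

Let $t=[e]$ and let $B$ be full. List the atoms of $\langle eB\rangle$ in order as $a_1,\dots,a_r$, and let $\omega_j$ be the first point of $a_j$. For an element $u$ with coordinates in $C(F_s)$, put
\[
\phi_j^{t,B}(u)=c(eu)(\omega_j).
\]
Here and below we identify $F_{es}$ with $F_s$ by means of $e$. This value depends only on $t$, and is locally constant in $t$. On the spaces $W_s$ and $E_s$ of steps (L) and (A), it is linear in $u$. Call a subflow $Y\subseteq T$ \textbf{regular} if it satisfies the following condition.
\begin{quote}
For each full $B$ and each linear geometry $W_s\subseteq K$, there is a finite $W^0\subseteq W_s$ such that, for all $t\in Y$, any linear combination of the $\phi_j^{t,B}$ which vanishes on $W^0$ vanishes on $W_s$.
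\end{quote}
If $G_{B'}\le G_B$, the functionals of $B$ are among those of $B'$. So it suffices to check regularity for full sets whose stabilizers form a neighborhood basis at the identity.

Regularity says that the linear relations among the $\phi_j^{t,B}$ do not jump as $t$ varies. We need this because the measure may be carried by non-generic points, and a new relation at those points could make the orbits of an affine kernel too small.

\begin{theorem}\label{ue}
At every level of a tower, $T$ has a regular minimal subflow carrying exactly one invariant measure. In particular, $G_n$ is uniquely ergodic.
\end{theorem}

\begin{proof}
The trivial group needs no argument. Consider a step $G'\to G$. Let $Y\subseteq T$ be given by induction, and let $\pi:T'\to T$ be the restriction map, which is onto. By Lemma \ref{fiber}, it suffices to find a regular minimal $Y'\subseteq\pi^{-1}(Y)$ each of whose fibers carries at most one $N$-invariant measure.

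In a step (C), take any minimal subflow of $\pi^{-1}(Y)$. Its fibers are $N$-orbits. It is regular, since the full sets found in Proposition \ref{coord} have the same algebras as their parts in $K$. We treat the other three steps together.

\medskip
\emph{Standard sets.} Choose finitely many indices $s$, and for each a set $U_s$ as follows:
\begin{itemize}
\item in case (S), a finite subset of $W_s$;
\item in case (L), a finite-dimensional subspace of $W_s$;
\item in case (A), a finite-dimensional subspace of $E_s$ with $U_s\cap R_s=0$.
\end{itemize}
Let $B\subseteq K$ be full and contain these indices, their fields, and in case (A) the classes $u+W_s$ for $u\in U_s$. Call $B'=B\cup\bigcup_sU_s$ a \emph{standard set}. Standard sets are full, and their stabilizers form a neighborhood basis in $G'$. In case (A), this is because every finite subset of $E_s$ lies in some $U_s+R_s$.

Let $V_s$ be the $\F_2$-space with basis $W_s$ in case (S), the space $W_s$ in case (L), and $E_s/R_s$ in case (A). Let $\mathcal O$ be the compact $G'$-flow whose points consist of the following data:
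\begin{itemize}
\item a linear order on $S$;
\item a linear order on each $F_s$, with $0$ first;
\item an ordered basis of each finite-dimensional subspace of each $V_s$ or, in case (S), an enumeration of each finite subset of each $W_s$.
\end{itemize}
A point of $\mathcal O$ determines an ordered basis or enumeration of each $U_s$. Concatenating these in the order of $S$ gives a list $u_1,\dots,u_k$ associated with $B'$.

\medskip
\emph{A special point.} Fix orders on $S$ and on the fields. Fix a basis $b_{s,0},b_{s,1},\dots$ of each $V_s$, using an enumeration of $W_s$ in case (S). Order the pairs $(s,i)$ lexicographically. The \emph{pivot} of a nonzero vector is the last position at which it has a nonzero coefficient. Each finite-dimensional subspace has a unique echelon basis: every basis vector has coefficient $1$ at its own pivot and $0$ at the pivots of the others. We list this basis by increasing pivots. These choices define a point $o'\in\mathcal O$.

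Consider the algebra of clopen subsets of $\Omega\times\prod_{(s,i)}F_s$. It is the union of the finite subalgebras generated by a finite $\bA\subseteq\bB$ and finitely many coordinate projections. Order the atoms $(a,\bar\xi)$ of each of these lexicographically, comparing $a$ first. These orders are compatible with inclusions, so the algebra embeds in $\bB$. We obtain an order-preserving embedding $\iota:\bB\to\bB$ and functions $x_{s,i}\in C(F_s)$, the images of the projections. Let $\lambda:V_s\to C(F_s)$ be the linear map with $\lambda(b_{s,i})=x_{s,i}$.

Choose $e\in\overline{G'}$ with $\pi[e]\in Y$. The embedding $\iota$ is a pointwise limit of elements of $H$, so it acts on $K'$. Composing $e$ with $\iota$ does not change $[e]$. We may therefore assume that all the algebras $\langle eB\rangle$ lie in $\iota\bB$, and that all the functions $c(eu)$ are $\iota\bB$-measurable. Define $e'$ to agree with $e$ on $K$. On new elements, let it have the same indices and classes as $e$, and coordinates
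\[
c(e'u)=\lambda(u)\ \text{ in cases (S) and (L)},\qquad c(e'u)=c(eu)+\lambda(u+R_s)\ \text{ in case (A)}.
\]
On any finite set, $e'$ agrees with $\nu e$ for some $\nu\in N$. Hence $e'\in\overline{G'}$.

Let $B'$ be a standard set, with the list $u_1,\dots,u_k$ given by $o'$. Let $a_j$ and $\omega_j$ be the atoms of $\langle eB\rangle$ and their first points. Put $t=[e']$ and $m_{jl}=\phi_j^{t,B}(u_l)$. All the $x_{s,i}$ vanish at $\omega_j$. So $m_{jl}=0$ in cases (S) and (L), and $m_{jl}=c(eu_l)(\omega_j)$ in case (A).

For a list of values $\bar\eta$, let $a_{j,\bar\eta}$ be the part of $a_j$ on which $c(e'u_l)=\eta_l$ for all $l$. We compute its first point. The equations can be solved for the $x_{s,i}$ over every nonzero element of $\iota\bB$. So $a_{j,\bar\eta}$ is nonempty, and its first point agrees with $\omega_j$ on $\iota\bB$. The values of the $x_{s,i}$ at that point form the lexicographically least solution of the resulting linear system. By the echelon form, this solution is $\eta_l-m_{jl}$ at the pivot of $u_l$, and $0$ at all other positions. This gives three properties.
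\begin{enumerate}
\item[(i)] The atoms of $\langle e'B'\rangle$ are all the $a_{j,\bar\eta}$. They are ordered first by $j$, and then lexicographically by $(\eta_l-m_{jl})_l$.
\item[(ii)] On each linear geometry contained in $K$, the functional attached to the atom $a_{j,\bar\eta}$ equals $\phi_j^{t,B}$.
\item[(iii)] In case (L), a linear combination of the functionals of $B'$ which vanishes on $U_s$ vanishes on $W_s$. Here $U_s=0$ if $s$ is not a chosen index.
\end{enumerate}
For (iii), observe that on $W_s$ all these functionals are combinations of the coefficients at the pivots of $U_s$, and these coefficients are dual to the echelon basis of $U_s$.

Taken over all standard sets, (i)--(iii) form a closed $G'$-invariant condition on pairs $(t,o)\in T'\times\mathcal O$. Let $Y'$ be a minimal subflow of the orbit closure of $([e'],o')$. We identify it with its isomorphic image in $T'$. It lies over $Y$, and all its points satisfy (i)--(iii). By (ii), (iii) and the regularity of $Y$, the flow $Y'$ is regular. By (i) and the homogeneity of $\bB$,
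\begin{equation}\label{determined}
t|_{B'}\ \text{ is determined by }\ t|_B,\ \text{ the point } o,\ \text{ and the matrix } (m_{jl}).
\end{equation}
In cases (S) and (L), the matrix is zero throughout $Y'$.

\medskip
\emph{The fibers.} Fix $y\in Y$. The orders on $S$ and on the fields are $N$-invariant. By Lemma \ref{fiber}(1), they are constant on the fiber over $y$.

In cases (S) and (L), it follows from (\ref{determined}) that on this fiber $t|_{B'}$ is determined by the enumerations or ordered bases of the $U_s$. The elements of $N$ preserving each $U_s$ permute the possible choices transitively. So these choices are uniformly distributed under any $N$-invariant measure. This determines the law of $t|_{B'}$ for every standard $B'$, and hence the measure.

In case (A), the group $N$ acts trivially on $V_s$, so all of $o$ is constant on the fiber. Regard the matrix as the family of linear maps
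\[
m_s:U_s\to F_s^r,\qquad m_s(u)=(\phi_j^{t,B}(u))_{j\le r},
\]
and put
\[
\Delta_s(y)=\{(\phi_j^{y,B}(w))_{j\le r}:w\in W_s\}\le F_s^r .
\]
An element $\nu\in N$ changes $m_s(u)$ by $-(\phi_j^{y,B}(\nu_s(u)))_j$. Since $U_s\cap R_s=0$, every linear map $U_s\to W_s$ is the restriction of some $\nu_s$. Thus the $N$-orbit of $(m_s)$ is precisely its coset modulo $\prod_s\mathrm{Hom}(U_s,\Delta_s(y))$.

By regularity, $\Delta_s(y)$ is spanned by the vectors coming from a fixed finite set $W^0$. It is therefore locally constant in $y$. So the coset of $(m_s)$ is a locally constant $N$-invariant function on $Y'$. By Lemma \ref{fiber}(1), it is constant on each fiber. Under an $N$-invariant measure on the fiber, $(m_s)$ is then uniformly distributed on this one coset. By (\ref{determined}), the measure is unique.
\end{proof}

\section{The support of the measure}

Let $\bK$ be stable and smoothly approximable. It is $\omega$-stable by Fact \ref{lie}, so Proposition \ref{tower} gives a tower. By Theorem \ref{ue}, the group $G_n$ is uniquely ergodic with metrizable universal minimal flow. The same then holds for its quotient $G=\aut{\bK}$. By Lemma \ref{fiber}(1), $M(G)$ is the quotient of $M(G_n)$ by a compact normal subgroup. The quotient map is open and matches the orbits of the two flows. Parts (1) and (2) of Theorem \ref{main} now follow from the next proposition.

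\begin{prop}
If a tower has no step {\rm(L)}, the invariant measure on $M(G_n)$ is concentrated on a comeager orbit. Otherwise every orbit has measure zero.
\end{prop}

\begin{proof}
Suppose first that there is no step (L), and hence no step (A). We use induction along the flows $\pi:Y'\to Y$ of Section 5. Let $Q\subseteq Y$ be a comeager orbit of measure one. In a step (C), the set $\pi^{-1}(Q)$ is again such an orbit.

In a step (S), the enumerations in $o'$ come from linear orders on the $W_s$, and this persists in $Y'$. We get a $G'$-map from $Y'$ onto the minimal flow of families of linear orders on the $W_s$. By (\ref{determined}), it is injective on each fiber of $\pi$. Let $Q'$ consist of the points over $Q$ all of whose orders are dense without endpoints. This set is comeager. It is a single orbit, because $N$ is transitive on such families of orders. It has measure one, because each order is uniformly random.

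Now suppose that there is a step (L), with spaces $(W_s)$. Consider the families consisting of an order on each $F_s$, beginning with $0<1$, and an order on each $W_s$ which is natural in the sense of [Z1, Section 6]. These families form a $G_n$-flow, so there is a $G_n$-map from $M(G_n)$ to it. Fix $s$ and a nonzero $w\in W_s$. The stabilizer of $s$ and $F_s$ induces $\GL(W_s)$ on $W_s$. So, conditionally on the order of $F_s$, the order of $W_s$ has the invariant law studied in [Z1].

By [Z1, Corollary 6.3 and Theorem 8.3], this order almost surely determines a linear map $\xi:W_s\to F_s^{\mathbb N}$, in a way that is invariant under isomorphism, and $\xi(w)$ is uniformly distributed. Fix an orbit of $M(G_n)$ and a point $x$ in it. At the point $gx$, the sequence $\xi(w)$, if defined, is the image of the sequence of $g^{-1}w$ at $x$ under a field isomorphism. So $\xi(w)$ takes only countably many values on the orbit. Hence the orbit is null.
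\end{proof}

\section{Proof of Theorem 1.2}

Let $G=\aut{\bK}$. We may assume that $G$ is amenable. Let $\beta_s:V_s\times V'_s\to\F_p$ run over the conjugates of the given pairing, and let $P$ be the disjoint union of the sets $V_s\times V'_s$. The group $G$ has finitely many orbits on $P$.

Let $\zeta$ be a primitive $p$th root of unity, and put $\varpi=\zeta-1$. Let $Z$ be the compact ring $\varprojlim\mathbb Z[\zeta]/\varpi^k$. Then $Z/\varpi Z=\F_p$, and $\zeta^t-1\equiv t\varpi$ modulo $\varpi^2$. For each $s$ choose a basis $(b_i)$ of $V_s$. Write $v_i$ for the coefficients of $v\in V_s$, and put $v'_i=\beta_s(b_i,v')$. Define $n\in Z^P$ by the finite sum
\[
n(v,v')=\sum_i(\zeta^{v_i}-1)(\zeta^{v'_i}-1).
\]
For $p=2$, this is four times the count of common nonzero coordinates, as in [BHJN]. Its digits are non-classical polynomials in the sense of [TZ], and the following differencing argument is of the kind used there.

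Let $X$ be a minimal subflow of the orbit closure of $n$, and let $\mu$ be an invariant measure on $X$. For $a\in P$, let $\nu_a$ be the law of $x(a)$ under $\mu$. It depends only on the orbit of $a$.

\begin{lemma}\label{atomless}
For some $a\in P$, the measure $\nu_a$ has no atoms.
\end{lemma}

\begin{proof}
Let $k\ge1$ satisfy $k\equiv1\pmod{p-1}$. Let $\chi$ be a character of $Z$ which is trivial on $\varpi^{k+2}Z$ but not on $\varpi^{k+1}Z$. Let $U\le V_s$ and $U'\le V'_s$ be finite subspaces such that no nonzero vector of $U$ is orthogonal to $U'$. We claim that the average of $\chi\circ n$ over $U\times U'$ tends to $0$ as $\dim U\to\infty$, uniformly in all other choices.

Take successive differences of $n$ in directions $h_1,\dots,h_k\in U$ and $h'\in U'$. Modulo $\varpi^{k+2}$, the result is $\varpi^{k+1}\Theta(h_1,\dots,h_k,h')$, where
\[
\Theta(h_1,\dots,h_k,h')=\sum_i(h_1)_i\cdots(h_k)_i\,h'_i\in\F_p .
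\]
Apply the Cauchy--Schwarz inequality $k+1$ times, and then average over $h'$. This gives
\[
\bigl|\mathbf E_{U\times U'}\,\chi\circ n\bigr|^{2^{k+1}}\le
\mathbf P_{\bar h\in U^k}\bigl(\Theta(\bar h,\cdot)=0\text{ on }U'\bigr).
\]
Suppose that the right side is at least $\delta>0$ and that $\dim U$ is large in terms of $\delta$, $k$ and $p$. Identify $U^k$ with $(\F_p^k)^{\dim U}$. By the density Hales--Jewett theorem [FK], the event on the right contains a combinatorial line. So there are $d_1,\dots,d_k\in U$ and a nonzero $h\in U$ such that the event contains $(d_1+t_1h,\dots,d_k+t_kh)$ for all $\bar t\in\{0,1\}^k$. Taking the alternating sum, we find that $\Theta(h,\dots,h,\cdot)=0$ on $U'$. But $t^k=t$ in $\F_p$, so $\Theta(h,\dots,h,\cdot)=\beta_s(h,\cdot)$. This contradicts the choice of $U'$ and proves the claim.

The bound is uniform, so it holds for all translates of $n$, and hence for all $x\in X$. Choose pairs $(U,U')$ with $\dim U\to\infty$. After passing to a subsequence, the proportion of $U\times U'$ lying in each $G$-orbit converges. The averages of the measures $\nu_a$ over $a\in U\times U'$ then converge to a finite convex combination $\nu$ of these measures. By the claim, $\int\chi\,d\nu=0$ for all $k$ and $\chi$ as above. So, for infinitely many $k$, every coset of $\varpi^{k+2}Z$ has $1/p$ times the measure of the coset of $\varpi^{k+1}Z$ containing it. Hence $\nu$ is atomless, and so is any $\nu_a$ occurring in it with positive weight.
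\end{proof}

We now show that an atomless law is incompatible with unique ergodicity. The flows we use are modeled on Oxtoby's minimal subshift with two invariant measures [O].

Suppose that $G$ is uniquely ergodic. We use the following averaging criterion (compare [AKL]). If $Y$ is a minimal flow with invariant measure $\theta_Y$ and $f\in C(Y)$, then the constant $\int f\,d\theta_Y$ is a uniform limit of convex combinations of translates of $f$. Otherwise the Hahn--Banach theorem gives a signed measure $\sigma$ and $\delta>0$ with $\sigma(gf)\ge\sigma(1)\int f\,d\theta_Y+\delta$ for all $g$. By amenability we may take $\sigma$ to be invariant. It is then a multiple of $\theta_Y$, which is absurd.

Take $a$ from Lemma \ref{atomless}, and fix $x_0\in X$. The set of values of $x_0$ on $Ga$ is countable. So it is covered by pairwise disjoint clopen sets $Z_0,Z_1,\dots$ with $\nu_a(\bigcup_kZ_k)<1/2$. For $J\subseteq\mathbb N$, define $y_J\in\{0,1\}^{Ga}$ by
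\[
y_J(b)=1\iff x_0(b)\in\bigcup_{k\in J}Z_k .
\]
If $gx_0$ is close enough to $x_0$, then $gy_J$ agrees with $y_J$ on any prescribed finite set. Since $x_0$ is uniformly recurrent, so is $y_J$. Thus the orbit closure of $y_J$ is minimal.

By the averaging criterion, for each $J$ there are a finitely supported rational probability vector $\theta$ on $Ga$ and a rational $q$ such that
\[
\Bigl|\sum_b\theta(b)\,y_J(gb)-q\Bigr|\le\frac18\qquad\text{for all }g\in G.
\]
For fixed $(\theta,q)$, the set of $J$ satisfying this is closed in $2^{\mathbb N}$. By the Baire category theorem, one of these sets has nonempty interior. So there are $k_0$ and $J_0\subseteq[0,k_0]$ such that the same pair $(\theta,q)$ works for both $J_0$ and $J_0\cup(k_0,\infty)$. Put $Z^*=Z_0\cup\dots\cup Z_{k_0}$. Subtracting the two estimates, we get
\[
\sum_b\theta(b)\,1_{Z^*}(x(b))\ge\frac34
\]
for every $x$ in the orbit of $x_0$. Since $Z^*$ is clopen, this holds for all $x\in X$. Integrating against $\mu$ gives $\nu_a(Z^*)\ge3/4$, a contradiction. This proves Theorem \ref{bilinear}. \qed

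\medskip
Together with Fact \ref{lie}, this gives part (3) of Theorem \ref{main}. In that case $M(G)$ is also not metrizable. If it were, then by [Z2] the group $G$ would have an extremely amenable subgroup with finitely many orbits on $P$. A fixed point of this subgroup in $X$ would take finitely many values. By minimality every $\nu_a$ would have finite support, contrary to Lemma \ref{atomless}.

\section{Questions and Further Work}

Our arguments depend on the coordinatization theorems, and we have not decided either of the two motivating questions for arbitrary $\omega$-categorical structures.

\begin{que}
Let $\bK$ be $\omega$-categorical, and suppose that $\aut{\bK}$ is amenable and has metrizable universal minimal flow. Must $\aut{\bK}$ be uniquely ergodic?
\end{que}

The proof of Theorem \ref{ue} indicates one place to look for a counterexample. At an affine step, uniqueness rests on regularity. It could fail over a base on which some canonical linear functional is nonzero generically but vanishes with positive probability.

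\begin{que}
Let $\bK$ be $\omega$-categorical with $\aut{\bK}$ uniquely ergodic. Is the measure concentrated on a comeager orbit exactly when $\bK$ interprets no infinite group?
\end{que}

Stability alone cannot replace $\omega$-stability in our positive results. By [EHN], the automorphism groups of Hrushovski's sparse $\omega$-categorical graphs, which include his stable pseudoplane, are not amenable.

\begin{que}
If a stable $\omega$-categorical structure has a uniquely ergodic automorphism group, must it be $\omega$-stable?
\end{que}

\end{document}
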